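# Nonlinear Fate of BPS Kinks in Static Geometries: Which Horizons Pin a Kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coupling to the extrinsic curvature preserves the flat-space Bogomolny–Prasad–Sommerfield (BPS) kink on any static $(1+1)$-dimensional background. The kink is linearly stable, and it has been argued to be pinned whenever a horizon makes its zero mode non-normalizable. We study the full nonlinear evolution and prove that such a horizon pins the kink if and only if its surface gravity is nonzero. The main tool is a momentum $\Pi$ that cannot decrease when the lapse is monotone. At a degenerate horizon, every localized perturbation with $\Pi>0$, small or large, then drives the kink out of every bounded region. For $\mathrm{AdS}_2$ curvature scale $\kappa$ and kink width $\ell$, the escape time is $O(\Pi^{-s})$ for every $s>\max(1,\kappa\ell/2)$. Both the threshold and the exponent are sharp. At a nondegenerate horizon the kink is nonlinearly stable and stops after a finite displacement, which we compute.

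---

*Introduction –* A real scalar field in $(1+1)$ dimensions with potential $\frac12W^2$, where $W=\partial_\phi\mathcal Q$ derives from a prepotential, has kinks that solve the BPS equation [1]

$$\partial_x\phi=W(\phi).\tag{1}$$

Luchini, Sant'Anna and Camara da Silva [2] showed that these kinks survive on any static background $ds^2=h^2(x)dt^2-dx^2$ once the term $K\mathcal Q$, with $K=h'/h$, is added to the potential. The same coupling arises from rigid supersymmetry [3] and is related to BPS-preserving impurities [4].

The dynamical results of Ref. [2] are linear. The fluctuation spectrum is nonnegative. The translational zero mode is non-normalizable at a horizon where $h$ vanishes linearly, and at an AdS horizon $h\sim e^{\kappa x}$ if $\kappa\ell\ge2$. In both cases the kink was concluded to be pinned by the geometry.

It is customary to treat a modulus of infinite inertia as frozen [5], but the field equation need not agree. The size of the $\mathbb{CP}^1$ lump is such a modulus, and the lump can collapse [6]; see also Ref. [7] on non-normalizable zero modes. Nonlinear stability theorems are available for kinks in flat space [8–10] and, conditionally, for the unstable Yang–Mills kink on an extremal black hole [11]. To our knowledge, none covers the present model.

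Which horizons, then, actually pin a BPS kink?

We show that the two horizons of Ref. [2] behave in opposite ways. The first pins the kink. At the second, an arbitrarily weak kick moves it arbitrarily far, although no fluctuation grows exponentially. For monotone lapse we determine the final state without any smallness assumption. The value $\kappa\ell=2$ keeps a precise meaning as the point where the optimal exponent of the escape time changes.

*A Monotone Momentum in Curved Space –* With its boundary term included, the action of Ref. [2] is

$$S=\frac12\int dt\,dx\left[h^{-1}(\partial_t\phi)^2-h\,(\partial_x\phi-W)^2\right].\tag{2}$$

The opposite sign choice follows from $\mathcal Q\to-\mathcal Q$. We take $h>0$ and $\mathcal Q$ smooth. The kink $F(x)$ rises from the vacuum $\phi_-$ to the vacuum $\phi_+$, with

$$W'(\phi_-)=1/\ell>0,\qquad W'(\phi_+)<0,\qquad \mathcal Q(\phi_-)=0,\qquad \mathcal Q(\phi_+)=M.$$

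Its zero mode is $F'$, with squared norm $\int F'^2dx/h$.

The horizon lies at the left end $x_h$ of the domain and is of one of two types.

- It is *nondegenerate* if $x_h$ is finite, $h$ is smooth up to $x_h$, and $h(x_h)=0<h'(x_h)$.
- It is *degenerate* if $x_h=-\infty$ and $K$ lies between two positive constants near that end. The surface gravity $\lim h'$ then vanishes. This includes the AdS horizons.

On the right we place a cutoff at an arbitrary point $x_w$. Free variation of (2) imposes $\partial_x\phi=W$ there, which every translate of the kink satisfies. An AdS boundary is recovered below by sending $x_w\to\infty$.

Initial data are *localized* if they are smooth and equal $(F,0)$ outside a compact subset of $(x_h,x_w)$. A *kick* is a family of localized data

$$\phi=F+\epsilon f,\qquad \partial_t\phi=\epsilon g,\qquad \epsilon>0,\qquad p\equiv\int F'g\,\frac{dx}{h}.\tag{3}$$

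It points toward the horizon if $p>0$. We call the kink *pinned* if $\sup_{t\ge0,x}|\phi-F|\to0$ as $\epsilon\to0$ for every kick.

Introduce $z=-\int_x^{x_w}dx'/h\in(-\infty,0]$, writing $z_i=z(x_i)$, and set

$$u=\partial_t\phi,\qquad w=\partial_z\phi-hW,\qquad \xi=w-u,\qquad e=\tfrac12(u^2+w^2).$$

The field equation and boundary condition give

$$u_t=w_z+hW'w,\qquad w_t=u_z-hW'u,\qquad w|_{z=0}=0.\tag{4}$$

With $\sigma=W'(u^2-w^2)$, direct differentiation yields

$$e_t=(uw)_z,\tag{5}$$

$$(uw)_t=e_z-h\sigma,\tag{6}$$

$$(Wu)_t=(Ww)_z+\sigma.\tag{7}$$

In the variables $(t,z)$, $\phi$ obeys a semilinear wave equation with a Robin condition. Iterating d'Alembert's formula gives a unique smooth solution, which persists as long as it is bounded. At each time it equals $F$ for sufficiently negative $z$. The horizon therefore contributes no boundary terms, and $E=\int e\,dz$ is conserved. Expanding the square in $E$ gives

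$$\int_{x_1}^{x_w}(\partial_x\phi)^2dx\le \frac{2E}{\min_{[x_1,x_w]}h}+2\big[\mathcal Q(\phi)\big]_{x_1}^{x_w}.$$

Taking $x_1$ in the undisturbed region shows that the solution persists as long as $\phi(t,x_w)$ is bounded.

Since $\frac12\xi^2=e-uw$ and $\partial_z(1/h)=-K$, Eqs. (5) and (6) imply

$$(\partial_t+\partial_z)\frac{\xi^2}{2h}=\sigma-\tfrac12K\xi^2.\tag{8}$$

The indefinite term $\sigma$ cancels between (7) and (8). We obtain the exact law

$$\Pi\equiv\int\Big(Wu-\frac{\xi^2}{2h}\Big)dz,\qquad \frac{d\Pi}{dt}=\frac12\int K\xi^2dz+\frac{u^2}{2h}\Big|_{x_w}.\tag{9}$$

Thus $\Pi$ cannot decrease if $K\ge0$. It vanishes on every static kink, while a kick has $\Pi(0)=\epsilon p+O(\epsilon^2)$ and $E=O(\epsilon^2)$. The null multiplier behind (8) is of the type used by Dafermos and Rodnianski for linear waves [12]. Here the BPS coupling makes the bulk term a perfect square at the nonlinear level.

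The density of $\Pi$ has a second form,

$$\Big(Wu-\frac{\xi^2}{2h}\Big)dz=\Big[\partial_x\mathcal Q-\tfrac12\big(\partial_x\phi-u/h\big)^2-\tfrac12W^2\Big]dx.$$

At a degenerate horizon $\mathcal Q(F)\to0$, so

$$\Pi=\mathcal Q\big(\phi(t,x_w)\big)-\frac12\int\Big[\big(\partial_x\phi-u/h\big)^2+W^2\Big]dx.\tag{10}$$

The subtracted term is the light-cone energy measured by static observers, without redshift. Requiring $\Pi>0$ places it below its BPS value, in analogy with the subcritical-mass condition for the nonlinear Schrödinger equation [13]. Using the second form of the density only for $x<x_1$, we also find

$$\Pi\le\mathcal Q\big(\phi(t,x_1)\big)+\int_{z_1}^0Wu\,dz\qquad\text{for every }x_1.\tag{11}$$

We need three further facts, valid for either type of horizon. Let $G(z)=\int_0^Te\,dt$. First, by (5), $\int_0^Tuw\,dt$ is the change of the energy to the left of $z$. Hence

$$\Big|G(z)-\frac12\int_0^T\xi^2dt\Big|\le E.\tag{12}$$

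Second, let $\mu(x)=\sup_{0\le t\le T}|W'(\phi)|$. Equation (6) gives $|G'|\le2h\mu G+e(0,z)+e(T,z)$. Grönwall's inequality then yields a sidewise energy estimate, a standard device in one dimension [14]:

$$G(z)\le\exp\Big(2\Big|\int_x^{x'}\mu\,dx''\Big|\Big)\big(G(z')+2E\big)\qquad\text{for all }z,z'.\tag{13}$$

Third, by (5) and $|uw|\le e$, the energy in $[z_1,0]$ at time $t$ is at most that in $[z_1-1,0]$ at any time in $[t-1,t]$. Averaging over that interval proves *local decay*:

$$\int_0^\infty\!\!\int_{z_1}^0e\,dz\,dt<\infty\ \text{ for all }z_1\quad\Longrightarrow\quad\lim_{t\to\infty}\int_{z_1}^0e\,dz=0\ \text{ for all }z_1.\tag{14}$$

*Infall at a Degenerate Horizon –* In this section we impose a condition that excludes a lighter kink ending on $\phi_+$. We assume that there is $\phi_*>\phi_+$ with

$$W<0\ \text{ on }(\phi_+,\phi_*),\qquad \mathcal Q(\phi_*)=0,\tag{15}$$

and that $W'(\phi_*)\ge1/\ell$ if $\phi_*$ is itself a vacuum. The $\phi^4$, $\phi^6$ and sine-Gordon kinks all qualify.

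**Result A.** *Let the horizon be degenerate and $K>0$ everywhere. Every solution with localized data and $\Pi(0)>0$ exists for all $t\ge0$, and $\phi(t,\cdot)\to\phi_+$ uniformly on bounded sets.*

To prove this, note that (9) and (10) give $\mathcal Q(\phi(t,x_w))\ge\Pi(0)>0$. The boundary value therefore stays in $(\phi_-,\phi_*)$, where $\mathcal Q\le M$. The solution is global, and

$$\Pi\le M,\qquad \int W^2dx\le2M,\qquad \frac12\int_0^\infty\!\!\int K\xi^2dz\,dt\le M.\tag{16}$$

By (12) and (14), $u$ and $w$ tend to zero locally in $L^2$. Moreover $\partial_x\phi=W+w/h$ is locally bounded in $L^2$. Any sequence $t_n\to\infty$ thus has a subsequence along which $\phi$ converges locally uniformly to a solution $\phi_\infty$ of (1) on $(-\infty,x_w]$.

Inequality (11) gives $\mathcal Q(\phi_\infty)\ge\Pi(0)$ everywhere, so $\phi_\infty$ stays in a compact subinterval of $(\phi_-,\phi_*)$. Being monotone, it tends as $x\to-\infty$ to a zero of $W$, which can only be $\phi_+$. But $\mathcal Q$ is nondecreasing along solutions of (1) and is maximal at $\phi_+$. Hence $\phi_\infty\equiv\phi_+$, which proves Result A.

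The process can be timed independently of the energy and of the cutoff.

**Result B.** *Suppose in addition that $0<\kappa_0\le K\le\kappa$ everywhere. For each $s>\max(1,\kappa\ell/2)$ and $\eta>0$ there is a constant $C$, depending only on $\mathcal Q,\kappa_0,\kappa,s,\eta$, such that*

$$|\phi(t,x)-\phi_+|\le\eta\qquad\text{whenever}\qquad t\,h(x)\ge C\,\Pi(0)^{-s}.\tag{17}$$

We first bound the energy behind the light front. By (5) and (9),

$$\frac{d}{dt}\int_{-t}^0(t+z)\,e\,dz=\frac12\int_{-t}^0\xi^2dz\le\frac1{\kappa_0}\frac{d\Pi}{dt}.$$

Fix $t>0$ and set $\delta=\Pi(t)\in[\Pi(0),M]$, $H(x)=\kappa_0t\,h(x)$ and $n=2e/h^2$. The energy in $|z|\le t/2$ is then at most $2\delta/(\kappa_0t)$. Since $K\ge\kappa_0$ implies $|z|\le t/H$,

$$\int_{H\ge2}Hn\,dx\le4\delta.\tag{18}$$

Next we construct a monotone approximation to $q(x)=\mathcal Q(\phi(t,x))$. On $(\phi_-,\phi_*)$ we have $\liminf_{\mathcal Q\to0}W^2/\mathcal Q=2/\ell>\kappa/s$. Choose $\theta\in(0,\frac12)$ and $q_0\in(0,M)$ so that $(1-\theta)W^2\ge(\kappa/s)\mathcal Q$ there whenever $\mathcal Q\le q_0$. Define

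$$y(x)=q(x)-\frac1{4\theta}\int_x^{x_w}n\,dx'.$$

From $q'=W^2+Ww/h$ and (18), in the region $H\ge2$,

$$y'\ge(1-\theta)W^2,\qquad 0\le q-y\le\frac{\delta}{\theta H}.\tag{19}$$

Put $A=\theta^{-1}\max(20,2M/q_0)$ and consider a point $x_2$ with $H_2=H(x_2)>A$. Let $I=[x_1,x_w]$ be the largest interval ending at $x_w$ on which $H\ge A$ and $\phi\in[\phi_-,\phi_*]$. Then $H(x_1)=A$ or $q(x_1)=0$.

Suppose that $x_2\notin I$ or $y(x_2)\le q_0/2$. We claim that

$$y\le M\,(H/H_2)^{1/s}\qquad\text{on }I.\tag{20}$$

For $x\ge x_2$ this follows from $y\le M$. For $x_1\le x\le x_2$, Eq. (19) gives $q\le q_0$, and hence $y'\ge(\kappa/s)q\ge(K/s)y$. So $yH^{-1/s}$ is nondecreasing there, and (20) follows.

Insert $|Wu|/h\le Hn/8+2W^2/H$ in (11). With (18) and (19) this gives

$$\frac\delta2\le q(x_1)+4\int_I\frac{y'}{H}\,dx.$$

Equations (19) and (20), with one integration by parts, bound the two terms:

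$$q(x_1)\le M\Big(\frac{A}{H_2}\Big)^{1/s}+\frac{\delta}{\theta A},\qquad \int_I\frac{y'}{H}\,dx\le\Big(1+\frac{s}{s-1}\Big)MH_2^{-1/s}+\frac{\delta}{\theta A^2}.$$

The terms proportional to $\delta$ contribute at most $\delta/4$ in total. Therefore $H_2\le C_1\delta^{-s}$, where we may take $C_1\ge AM^s$.

Consequently, every point with $H>C_1\delta^{-s}$ lies in $I$ and has $y>q_0/2$. Fix a small $\nu>0$ and enlarge $C_1$ so that $q-y\le\nu$ at these points. As long as $y\le M-2\nu$, we have $q\in[q_0/2,M-\nu]$, and so $y'\ge c_\nu>0$. Thus $y$ exceeds $M-2\nu$ within a further distance $M/c_\nu$, over which $H$ grows by at most a factor $e^{\kappa M/c_\nu}$. Beyond that distance $q\ge M-2\nu$. Since $\phi_+$ is the only maximum of $\mathcal Q$ on $[\phi_-,\phi_*]$, this proves (17).

The cutoff can now be removed. For fixed data, $E$ and $\Pi(0)$ do not depend on $x_w$. Energy conservation and (16) bound $\partial_t\phi$ and $\partial_x\phi$ locally in $L^2$, uniformly in $t$ and $x_w$. As $x_w\to\infty$, a subsequence therefore converges locally uniformly to a weak solution on the whole spacetime. Every such limit obeys (17). In particular, it takes the value $\phi_+$ at the AdS boundary.

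*Arbitrary Lapse and the Zero Mode –* We now drop both (15) and the monotonicity of $h$. Regions with $K<0$ can lower $\Pi$. However, a divergent zero-mode norm forces the gain near the horizon to outweigh this loss. Fix the cutoff, and define the position $a(t)$ by $\phi(t,x_w)=F(x_w-a(t))$.

**Result C.** *Let the horizon be degenerate and $\int F'^2dx/h=\infty$, with $h$ otherwise arbitrary. Fix a kick with $p>0$ and any distance $D>0$. For all sufficiently small $\epsilon$, the kink reaches $a=-D$ in finite time.*

Consider a time interval $[0,T]$ on which $\phi_-<\phi(t,x_w)<F(x_w+D)$. Apply Grönwall's inequality to $\partial_x\phi=W+w/h$ on a fixed interval $[x_2,x_w]$. When the energy there is small enough,

$$|\phi(t,x)-F(x-a(t))|\le C(x_2)\Big(\int_{z_2}^0e\,dz\Big)^{1/2}.\tag{21}$$

So $a(t)$ does locate the profile.

Choose $x_1$ so that $K\ge\kappa_0>0$ for $x\le x_1$, and let $\Gamma=\max_{[z_1,0]}G$. As $x\to-\infty$, $W'(F(x-a))\to1/\ell$ exponentially and uniformly in $a\ge-D$. For small $\epsilon$, (21) therefore gives $\int_x^{x_w}\mu\,dx'\le(x_w-x)/\ell+C_D$ on $[x_2,x_1]$, with $C_D$ independent of $x_2$. Since $F'=O(e^{x/\ell})$, Eq. (13) becomes

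$$G\ge c\,F'^2\,\Gamma-2E\qquad\text{on }[z_2,z_1],$$

with $c>0$ independent of $x_2$. Because the zero mode is non-normalizable, we can fix $x_2$, before choosing $\epsilon$, so that

$$\frac{c\kappa_0}{2}\int_{z_2}^{z_1}F'^2dz\ge1+\int_{z_1}^0|K|\,dz.$$

Integrate (9) in time, and use half of the contribution from $z<z_1$ to absorb that from $z>z_1$. With (12) we obtain

$$\Pi(T)\ge\Pi(0)-CE+\Gamma+\frac{\kappa_0}{4}\int_0^T\!\!\int_{z<z_1}\xi^2dz\,dt,\tag{22}$$

where $C$ is independent of $T$ and $\epsilon$. Hence $\Pi\ge\epsilon p/2$ for small $\epsilon$, and (10) keeps $\phi(t,x_w)$ away from $\phi_-$.

If $a$ never reached $-D$, the solution would be global with $\Pi\le M$. Equations (22), (12) and (14) would give local decay. Then (11) and (21) would imply $\epsilon p/2\le\mathcal Q(F(x+D))$ for every $x$. This fails as $x\to-\infty$, which proves Result C.

*Pinning by a Nondegenerate Horizon –* A horizon at finite proper distance meets the kink where $F'\neq0$, and this changes the outcome.

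**Result D.** *Let the horizon be nondegenerate, with $h$ otherwise arbitrary. For any kick and small $\epsilon$, the solution is global and $\sup_{t,x}|\phi-F|\le C\epsilon$. It converges locally uniformly to $F(x-a_\infty)$, where*

$$a_\infty=-\frac{\epsilon\,p}{F'(x_h)^2}+O(\epsilon^2).\tag{23}$$

*If $K\ge\kappa_0>0$ at large $x$, the constants are uniform as $x_w\to\infty$.*

We assume $|\phi-F|\le\eta$ on $[0,T]$, for a small fixed $\eta$, and improve this bound to $C\epsilon$. Constants are independent of $T$ and $\epsilon$. The domain is split at a point $x_0$. For a fixed cutoff we take $x_0=x_w$ and omit step (ii).

(i) *Inner region.* Apply (13) with $z'$ in the undisturbed region, where $G=0$. Since $x_0-x_h$ is finite, $G\le CE$ for $x\le x_0$. By (4),

$$(\partial_t+\partial_z)\xi=-hW'(u+w).$$

Near the horizon $\xi$ vanishes initially. Integrating along characteristics and using Minkowski's inequality gives $\|\xi(\cdot,z)\|_{L^2(0,T)}\le C\sqrt E\,(x-x_h)$ there. Hence $\int_0^T\xi^2dt\le CEh^2$ for all $x\le x_0$. As $\sigma=-W'\xi(u+w)$ and $h\,dz=dx$,

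$$\int_0^T\!\!\int_{z<z_0}\big(|\sigma|+|K|\xi^2\big)dz\,dt\le CE\int_{x_h}^{x_0}(1+|h'|)\,dx\le C'E.\tag{24}$$

(ii) *Outer region.* Let $m=|W'(\phi_+)|/2$. Choose $x_0$ beyond the support of the kick, and then $\eta$, so that $K\ge\kappa_0$ and $W'\le-m$ within $\eta$ of $F(x)$ for all $x\ge x_0$. Then $|z_0|\le1/(\kappa_0h(x_0))$ for every cutoff. Define

$$\Psi=W\big(\phi(t,x_0)\big)\exp\int_{x_0}^xW'(\phi)\,dx',\qquad N=\int_{z_0}^0\Big[(W-\Psi)u-\frac{\xi^2}{2h}\Big]dz.$$

We have $(W-\Psi)_z=hW'(W-\Psi)+W'w$ with $W'<0$, and $W=\Psi$ at $z_0$. Thus $|W-\Psi|\le C\sqrt E$ and $N\le CE$, while $N(0)=0$. Equations (4), (7) and (8) give

$$\frac{dN}{dt}\ge\frac12\int_{z_0}^0K\xi^2dz-\frac{\xi^2}{2h}\Big|_{z_0}-\int_{z_0}^0\Psi_t\,u\,dz.$$

Let $\|\cdot\|$ be the norm of $L^2((z_0,0),dz)$. Since $h$ increases here, $\int_{x_0}^x|u|\,dx'\le\sqrt{(x-x_0)h(x)}\,\|u\|$. Differentiating $\Psi$ then yields

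$$\|\Psi_t\|\le C|u(t,z_0)|+\frac{\sup|W''|}{2m}\,\big|W(\phi(t,x_0))\big|\,\|u\|,$$

where the supremum is over $[\phi_--1,\phi_++1]$. For $x_0$ large and $\eta$ small, the coefficient of $\|u\|$ is below $\kappa_0/8$. Hence $|\int\Psi_tu\,dz|\le\frac{\kappa_0}2\int_{z_0}^0e\,dz+Cu(t,z_0)^2$.

Integrating in time, with (12) and step (i), gives $\int_{z_0}^0G\,dz\le CE$. Together with (24), this shows that $\iint|\sigma|\,dz\,dt\le CE$ over the whole domain.

(iii) *Position.* Now define $a(t)$ by $\phi(t,x_0)=F(x_0-a(t))$, with $\eta$ small enough that $|a|\le1$. Let $R_t$ be the right-moving light ray that starts at $(0,\bar x)$ and ends at $(t,x_0)$. Integrating (7) over the region to its right, up to time $t$, gives

$$\int_{R_t}W(u+w)\,dz=\int_{z_0-t}^0Wu\big|_{0}\,dz-\int_{z_0}^0Wu\big|_{t}\,dz+\iint\sigma.\tag{25}$$

Along the ray $d\phi/dx=W+(u+w)/h$. The left side of (25) therefore equals

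$$\mathcal Q\big(F(\bar x-a(t))\big)-\mathcal Q\big(\phi(0,\bar x)\big)-r(t),\qquad r=\int_{R_t}\big[W(\phi)^2-F'(x-a(t))^2\big]dx.\tag{26}$$

By (5), the flux $\frac12\int_{R_t}(u+w)^2dz$ is at most $E$. Grönwall's inequality along the ray gives

$$|\phi-F(x-a(t))|\le C\int_z^{z_0}|u+w|\,dz'\le C\sqrt{E\,(z_0-z)}.\tag{27}$$

The right side is integrable in $x$, because $z$ diverges only logarithmically at $x_h$. So $r=O(\epsilon)$, and the right side of (25) is also $O(\epsilon)$. Since $(\mathcal Q\circ F)'=F'^2$ has a positive lower bound on $[x_h-1,x_0+1]$, we conclude that $|a(t)|\le C\epsilon$.

(iv) *Uniform bound.* For $x\ge x_0$, the equation $\partial_z(\phi-F)=h[W(\phi)-W(F)]+w$ and $W'<0$ give $|\phi-F|\le C\epsilon$.

For $x\le x_0$, trace the left-moving ray back to $t=0$ or $x=x_0$, where $|\phi-F|\le C\epsilon$. Along it $d\phi/dx=W+\xi/h$. Integrating (8) along the right-moving characteristics that end on this ray, and using (24), bounds $\int\xi^2h^{-1}dz$ on the ray by $C\epsilon^2$. By Cauchy–Schwarz, $\int|\xi|\,dz\le C\epsilon$, and Grönwall's inequality gives $|\phi-F|\le C\epsilon$. For small $\epsilon$ this improves the assumed bound, so it holds for all time.

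(v) *Limit.* Steps (i) and (ii) now imply local decay by (14). The second term on the right of (25) tends to zero. So does the middle expression in (27) at each fixed $z$, because the flux through that part of the ray is bounded by a local energy. Hence $r\to0$ by dominated convergence. Since $\bar x\to x_h$,

$$\lim_{t\to\infty}\mathcal Q\big(F(x_h-a(t))\big)-\mathcal Q\big(F(x_h)\big)=\int Wu\big|_0\,dz+\int_0^\infty\!\!\int\sigma\,dz\,dt=\epsilon p+O(\epsilon^2).$$

Thus $a(t)$ converges to a limit satisfying (23). Local decay gives convergence of the profile as in (21), which completes the proof. As before, the bound $|\phi-F|\le C\epsilon$ passes to every limit $x_w\to\infty$.

Equation (23) is the stopping distance of a particle with momentum $\epsilon p$ and friction coefficient $F'(x_h)^2$. The kink is held by radiation into the horizon, much as in Lamb's model of an oscillator attached to a string [15], and it has no preferred position. The friction coefficient tends to zero as the horizon recedes to infinite distance.

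*The $\phi^4$ Kink in $\mathrm{AdS}_2$ –* Take

$$W=\frac{\phi_0^2-\phi^2}{2\ell\phi_0},\qquad F=\phi_0\tanh\frac{x-x_c}{2\ell}.$$

Then $M=2\phi_0^2/3\ell$, and (15) holds with $\phi_*=2\phi_0$.

In the Poincaré slicing $h=e^{\kappa x}$, give the kink a smooth, compactly supported velocity field $V(x)$ toward the horizon, so that $\phi=F$ and $\partial_t\phi=hVF'$. Then

$$\Pi(0)=\int F'^2\Big(V-\tfrac12V^2\Big)dx.\tag{28}$$

This is positive for every nonzero $V$ with $0\le V\le1$. By Result B, pushing any part of the kink toward the horizon removes the whole kink. This holds for all $\kappa\ell$, including the range $\kappa\ell\ge2$ described as pinned in Ref. [2].

The threshold $\Pi>0$ is sharp, since the static kink has $\Pi=0$. Two choices of $V$, built from a fixed bump $0\le\chi\le1$, show that the exponent is also sharp.

- For $V=\epsilon\chi$ we have $\Pi(0)\asymp\epsilon$ and $\|\phi(t)-F\|_{L^2(dz)}\le\sqrt{2E}\,t\le C\epsilon t$. The kink needs a time at least of order $\Pi(0)^{-1}$ to leave.
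- For $V=\chi(x-b)$ with $b\to-\infty$ we have $\Pi(0)\asymp e^{2b/\ell}$. No signal reaches the core before a time of order $e^{-\kappa b}\asymp\Pi(0)^{-\kappa\ell/2}$.

Hence (17) fails for every $s<\max(1,\kappa\ell/2)$. The two mechanisms exchange dominance at $\kappa\ell=2$, exactly where the zero mode ceases to be normalizable.

In the slicing $h=\sinh\kappa x$ the horizon is nondegenerate and $K\ge\kappa$. Result D applies uniformly in the cutoff, and the kink stops at

$$a_\infty=-\epsilon p\,\frac{4\ell^2}{\phi_0^2}\cosh^4\frac{x_c}{2\ell}+O(\epsilon^2).\tag{29}$$

For $\kappa\ell\ge2$, both slicings have a nonnegative fluctuation spectrum and no normalizable zero mode. Yet the kink is nonlinearly stable in one and unstable in the other.

*Conclusions and outlook –* We have extended the linear analysis of Ref. [2] to the full field equation. Whenever a horizon of either type makes the zero mode non-normalizable, Results C and D show that the kink is pinned exactly when the surface gravity is nonzero. This holds for any prepotential with massive vacua and any lapse between the horizon and the cutoff. For monotone lapse and prepotentials obeying (15), Results A and B give the final state for perturbations of any size with $\Pi>0$, and the optimal exponent of the escape time.

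Some questions remain open. The bounds in Results B and D hold for every solution obtained by removing the cutoff, but we have not shown that this limit is unique, and Result C is proved at fixed cutoff. At a degenerate horizon, time reversal determines the past of a kick with $p<0$ but not its future. It would also be interesting to find an analogue of $\Pi$ for vortices and monopoles, where non-normalizable moduli are common.
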